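\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[all]{xy}

\newtheorem{mtheorem}{Theorem}
\newtheorem{lema}{Lemma}[section]
\newtheorem{theorem}[lema]{Theorem}
\newtheorem{prop}[lema]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lema]{Definition}
\theoremstyle{remark}
\newtheorem{obs}[lema]{Remark}

\newcommand{\Oc}{\mathcal O}
\newcommand{\Ob}{\overline{\mathcal O}}
\newcommand{\Ab}{\overline{A}}
\newcommand{\Oab}{\mathcal O_{\alpha,\beta}(GL_n)}
\newcommand{\D}{\mathcal D}
\newcommand{\Sc}{\mathcal S}
\newcommand{\Ga}{\Gamma}
\newcommand{\T}{\mathbf T}
\newcommand{\Tt}{\mathbb T}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\uu}{\mathbf u}
\newcommand{\xx}{\mathbf x}
\newcommand{\vv}{\mathbf v}
\newcommand{\ag}{\mathfrak a}
\newcommand{\mg}{\mathfrak m}
\newcommand{\eps}{\varepsilon}
\newcommand{\ot}{\otimes}
\newcommand{\act}{\rightharpoonup}
\DeclareMathOperator{\ad}{ad}
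\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Quantum subgroups of $GL_{\alpha,\beta}(n)$: a short proof]
{A short proof of the classification of the quantum subgroups of $GL_{\alpha,\beta}(n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive Garc\'\i a's classification of the Hopf algebra quotients of $\Oab$ directly from the relations between the matrix entries, without quantized enveloping algebras or PBW theorems. The proof also covers roots of unity of even order greater than two. We show that not every subgroup datum describes a quotient, and we determine those that do.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Hopf algebra $\Oab$ of Takeuchi \cite{Tk} is a deformation of the coordinate algebra of $GL_n$ with two parameters. Its Hopf algebra quotients are, by definition, the quantum subgroups of $GL_{\alpha,\beta}(n)$. The study of quantum subgroups began with the work of Podle\'s \cite{P} on quantum $SU(2)$ and $SO(3)$. At roots of unity of odd order, M\"uller \cite{Mu} found the finite quantum subgroups of the linear groups, and Andruskiewitsch and Garc\'\i a \cite{AG} treated arbitrary quantum subgroups of simple groups. Garc\'\i a \cite{G} adapted their method to $\Oab$. It was later applied to twisted quantum groups \cite{GG} and to $SL_q(2)$ at roots of unity of any order \cite{GV}.

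Here we give a short proof of the main theorem of \cite{G}. To state it, set $q=\alpha^{-1}\beta$ and let $\T\subseteq GL_n$ be the diagonal torus. The substantial case is
\begin{equation}\label{eq:hyp}
q \text{ has finite order } \ell\geq 3, \qquad \alpha^\ell=\beta^\ell=1.
\end{equation}
In this case let $\Tt=\{t\in\T: t^\ell=1\}$. For $m\in\ZZ^n$ write $t^m=\prod_i t_i^{m_i}$, and let $\bar m\in\widehat\Tt$ be the character $t\mapsto t^m$.

We call the pairs $(k,k+1)$ and $(k+1,k)$, $1\le k<n$, \emph{steps}. Each step $p$ has an associated element $w_p\in\Tt$, with nontrivial entries only in the positions $k$ and $k+1$:
\[
w_{(k,k+1)}=\diag(1,\dots,\alpha,\beta,\dots,1),\quad
w_{(k+1,k)}=\diag(1,\dots,\beta^{-1},\alpha^{-1},\dots,1).
\]
A pair $(i,j)$ \emph{crosses} $(k,k+1)$ if $i\le k<j$, and crosses $(k+1,k)$ if $j\le k<i$. We encode two subsets $I_+,I_-$ of $\{1,\dots,n-1\}$ by the set of steps
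\[
I=\{(k,k+1):k\in I_+\}\cup\{(k+1,k):k\in I_-\}.
\]
Let $\Phi_I$ be the set of pairs $(i,j)$, $i\ne j$, that cross only steps in $I$. Let $L\subseteq GL_n$ be the group of invertible matrices whose off-diagonal entries vanish outside $\Phi_I$. Cutting $\{1,\dots,n\}$ after each $k\notin I_+\cap I_-$ divides it into \emph{blocks}. Let $\Lambda$ be the lattice of those $m\in\ZZ^n$ that take a constant value $m_B$ on each block $B$. Each $m\in\Lambda$ gives a character $\det^m=\prod_B\det_B^{m_B}$ of $L$, where $\det_B$ is the principal minor on $B$.

\begin{definition}\label{def:datum}
Following \cite{G}, a \emph{subgroup datum} $\D=(I_+,I_-,N,\Ga,\sigma,\delta)$ consists of
\begin{itemize}
\item subsets $I_+,I_-$ as above and a subgroup $N\subseteq\widehat\Tt$;
\item an algebraic group $\Ga$ with an injective homomorphism $\sigma:\Ga\to L$;
\item a homomorphism $\delta:N\to\widehat\Ga$.
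\end{itemize}
Two data are \emph{equivalent} if they have the same $I_+,I_-,N$ and some isomorphism between their groups $\Ga$ identifies their maps $\sigma$ and $\delta$.

Put $N^\perp=\bigcap_{\chi\in N}\Ker\chi$ and $\Lambda_N=\{m\in\Lambda:\bar m\in N\}$. We call $\D$ \emph{admissible} if
\begin{enumerate}
\item[(A1)] $w_p\in N^\perp$ for all $p\in I$;
\item[(A2)] there is a homomorphism $\lambda:\Lambda_N\to\widehat\Ga$ such that $\lambda(\ell m)=\det^m\circ\,\sigma$ for all $m\in\Lambda$.
\end{enumerate}
\end{definition}

\begin{mtheorem}\label{thm:main}
$(a)$ If $q$ is not a root of unity, every finite-dimensional Hopf algebra quotient of $\Oab$ is the function algebra of a finite subgroup of $\T$.

$(b)$ If \eqref{eq:hyp} holds, the following sets are in bijection:
\begin{enumerate}
\item[$(i)$] the Hopf algebra quotients of $\Oab$;
\item[$(ii)$] the equivalence classes of admissible subgroup data;
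\item[$(iii)$] the equivalence classes of subgroup data.
\end{enumerate}
The quotient $A_\D$ attached to an admissible datum $\D$ fits into a commutative diagram of central exact sequences
\begin{equation}\label{diag}
\vcenter{\xymatrix@C=18pt{
1\ar[r]&\Oc(GL_n)\ar[r]^{\iota}\ar[d]_{{}^t\sigma}&\Oab\ar[r]\ar[d]&\Ob\ar[r]\ar[d]&1\\
1\ar[r]&\Oc(\Ga)\ar[r]&A_\D\ar[r]&\uu(N^\perp,I)^*\ar[r]&1.}}
\end{equation}
\end{mtheorem}

Here $\iota$ is the quantum Frobenius map and $\uu(N^\perp,I)$ is the Hopf subalgebra of $\Ob{}^*$ defined in Subsection \ref{subsec:kernel}.

\begin{obs}\label{rmk:admissible}
Part $(a)$ and the bijection between $(i)$ and $(iii)$ make up \cite[Thm.~1]{G}. That paper also assumes that $\ell$ is odd and that $\alpha,\beta,\alpha\beta\neq1$, which we do not need.

It is further asserted in \cite[Thm.~5.23]{G} that \emph{every} datum gives a diagram \eqref{diag}. This needs correction. Condition (A1), which is used to define $\uu(N^\perp,I)$, is implicit there, but (A2) is missing. For example, take $I=\emptyset$, $N=\widehat\Tt$, $\Ga=\T$, $\sigma=\id$ and $\delta$ trivial. Then \eqref{diag} would give $A_\D=\Oc(\T)$, with each coordinate function an $\ell$-th power, which is absurd. We prove that (A2) is necessary in general. Thus the classification proper is the bijection between $(i)$ and $(ii)$; the passage to $(iii)$ is only a comparison of cardinalities.
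\end{obs}

As in \cite{Mu,AG,G}, we view a quotient $A$ as a central extension of some $\Oc(\Ga)$ by a finite-dimensional Hopf algebra $\Ab$, and we construct quotients by specializing central group-like elements. The proof is shorter for three reasons.

First, \cite{G} identifies $\Ob{}^*$ with a restricted quantized enveloping algebra, using PBW bases, Borel quotients and a long computation of a pairing, and then finds its Hopf subalgebras through Nichols algebras. We replace all this by an upper and a lower bound for $\dim\Ab$ (Subsection \ref{subsec:kernel}). Second, the adjoint action shows directly that a corner of the matrix $(x_{ij})$ which vanishes in $\Ab$ vanishes in $A$ (Lemma \ref{lem:lift}). This replaces the comparison of degrees in \cite[Lemma 5.24]{G}, which we could not justify, since a Hopf ideal need not be homogeneous. Third, each quotient is obtained from the quantization of $L$ by a single pushout (Theorem \ref{thm:constr}). Besides the basic formulas for $\Oab$, we quote only the three general facts on Hopf algebras listed in Subsection \ref{subsec:conv}.

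Sections \ref{sec:prelim} and \ref{sec:def} collect the background. We prove part $(a)$ in Section \ref{sec:generic} and part $(b)$ in Section \ref{sec:root}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Conventions}\label{subsec:conv}
The ground field $\Bbbk$ is algebraically closed of characteristic zero. We write $\Sc$ for the antipode, $K^+$ for the augmentation ideal of $K$, $\widehat\Ga$ for the character group of $\Ga$, and $(a)_q=1+q+\dots+q^{a-1}$. Quotients are quotients by Hopf ideals, and two of them are identified when the ideals agree. Elements keep their names in a quotient, and the dual of a quotient of $A$ is viewed as a subalgebra of $A^*$. The algebra $A^*$ acts on $A$ by $u\act a=a_{(1)}u(a_{(2)})$. We use the following facts.
\begin{enumerate}
\item[(F1)] The antipode of a finite-dimensional Hopf algebra has finite order \cite{R}.
\item[(F2)] A finite-dimensional Hopf algebra is free over each of its Hopf subalgebras \cite{NZ}.
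\item[(F3)] A Hopf algebra is faithfully flat over each of its central Hopf subalgebras \cite[Prop.~3.12]{ArG}.
\end{enumerate}

\subsection{Central Hopf subalgebras}
The next lemma is standard. The argument for $(c)$ is due to Masuoka, see \cite[Lemma 1.14]{AG}.

\begin{lema}\label{lem:central}
Let $K$ be a central Hopf subalgebra of a Hopf algebra $A$, and let $\pi:A\to H=A/AK^+$ be the projection.
\begin{enumerate}
\item[$(a)$] $AJ\cap K=J$ for every ideal $J$ of $K$.
\item[$(b)$] $A^{\co\pi}=K={}^{\co\pi}A$, so that $1\to K\to A\to H\to1$ is exact.
\item[$(c)$] A Hopf ideal $J\subseteq AK^+$ of $A$ with $J\cap K=0$ is zero.
\end{enumerate}
\end{lema}

\begin{proof}
Part $(a)$ follows from (F3). The map $A\ot_KA\to A\ot H$, $a\ot b\mapsto ab_{(1)}\ot\pi(b_{(2)})$, has the inverse $a\ot\pi(b)\mapsto a\Sc(b_{(1)})\ot b_{(2)}$. Hence $b\in A^{\co\pi}$ satisfies $1\ot_K b=b\ot_K1$, and $b\in K$ by (F3). The other half of $(b)$ is symmetric. In $(c)$, the quotient $A'=A/J$ contains $K$ and $A'/A'K^+=H$. The same formula identifies both $A'\ot_KA$ and $A'\ot_KA'$ with $A'\ot H$, so the projection $A'\ot_KA\to A'\ot_KA'$ is bijective. By (F3) for $A'$, we get $J=0$.
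\end{proof}

\section{The two-parameter deformation of $GL_n$}\label{sec:def}

\subsection{Generators and relations}
Let $\alpha,\beta\in\Bbbk^\times$. The bialgebra $\Oc_{\alpha,\beta}(M_n)$ of \cite{Tk} is generated by the entries of an $n\times n$ matrix $X=(x_{ij})$, with $\Delta(x_{ij})=\sum_sx_{is}\ot x_{sj}$ and $\eps(x_{ij})=\delta_{ij}$. In the normalization of \cite{G} its relations are, for $i<j$, $k<l$ and all $s$,
\begin{gather}
x_{sl}x_{sk}=\alpha^{-1}x_{sk}x_{sl},\qquad x_{js}x_{is}=\beta x_{is}x_{js},\qquad x_{jk}x_{il}=\alpha\beta\, x_{il}x_{jk},\label{rel1}\\
x_{jl}x_{ik}-x_{ik}x_{jl}=(\beta-\alpha)\,x_{il}x_{jk}.\label{rel2}
\end{gather}
The quantum determinant $g=\sum_{\tau\in\mathbb S_n}(-\alpha)^{\operatorname{inv}\tau}x_{1\tau(1)}\cdots x_{n\tau(n)}$ is group-like. Inverting it gives the Hopf algebra $\Oab$, which we abbreviate to $\Oc$. The element $\Sc(x_{ij})$ is a scalar multiple of $g^{-1}$ times the quantum minor that omits row $j$ and column $i$, and
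\begin{equation}\label{eq:S2}
\Sc^2(x_{ij})=q^{j-i}x_{ij}.
\end{equation}
By the relations, the \emph{transposition} $x_{ij}\mapsto x_{ji}$ is an isomorphism from $\Oc^{\mathrm{cop}}$ to $\Oc_{\beta^{-1},\alpha^{-1}}(GL_n)$. This change of parameters preserves $q$ and \eqref{eq:hyp}, so it allows us to exchange the two kinds of steps.

\subsection{The quotients $\Oc_I$}
For a step $p$, let $\ag_p$ be the ideal generated by the $x_{ij}$ such that $(i,j)$ crosses $p$. If $(i,j)$ crosses $p$, then for every $s$ so does $(i,s)$ or $(s,j)$. Also, by the pigeonhole principle, each term of the minor in $\Sc(x_{ij})$ has a factor in $\ag_p$. So $\ag_p$ is a Hopf ideal, and for every set of steps $I$ we have a quotient
\[
\Oc_I=\Oc\big/\textstyle\sum_{p\notin I}\ag_p .
\]
In particular $\Oc_\emptyset=\Oc(\T)$, so each $t\in\T$ is an algebra map $\Oc\to\Bbbk$.

Write $x^m=x_{11}^{m_1}\cdots x_{nn}^{m_n}$. In $\Oc_{\{p\}}$ only the generators $x_{ii}$ and $x_p$ remain. The relations then say exactly that the $x_{ii}$ are commuting units and that
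\begin{equation}\label{eq:skew}
x^mx_p=w_p^{\,m}\,x_px^m .
\end{equation}
So $\Oc_{\{p\}}$ is a skew polynomial ring, with basis $x_p^ax^m$, where $a\ge0$ and $m\in\ZZ^n$. Define $e_p\in\Oc_{\{p\}}^*\subseteq\Oc^*$ by $e_p(x_p^ax^m)=\delta_{a,1}$. By \eqref{eq:skew},
\begin{equation}\label{eq:ep}
e_p(yz)=e_p(y)\eps(z)+w_p(y)e_p(z),\qquad y,z\in\Oc.
\end{equation}

\section{Finite quantum subgroups, $\alpha^{-1}\beta$ not a root of unity}\label{sec:generic}

Here we only repeat M\"uller's argument \cite[Thm.~4.1]{Mu}, which is also the one used in \cite{G}.

\begin{proof}[Proof of Theorem \ref{thm:main} $(a)$]
Let $A$ be a finite-dimensional quotient. By (F1), $\Sc^{2r}=\id$ on $A$ for some $r\ge1$. Then \eqref{eq:S2} gives $x_{ij}=0$ in $A$ for $i\neq j$. So $A$ is a finite-dimensional quotient of $\Oc(\T)$, that is, the function algebra of a finite subgroup of $\T$.
\end{proof}

\section{Quantum subgroups, $\alpha^{-1}\beta$ a root of unity}\label{sec:root}

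From now on we assume \eqref{eq:hyp}.

\subsection{The Frobenius map}
For $\Oc_I=\Oc$, the next lemma is due to Du, Parshall and Wang \cite{DPW}.

\begin{lema}\label{lem:frob}
There is a Hopf algebra map $\iota:\Oc(GL_n)\to\Oc$ with central image that sends the $(i,j)$-th coordinate to $x_{ij}^\ell$. For every $I$ it induces an embedding $\Oc(L)\subseteq\Oc_I$.
\end{lema}

\begin{proof}
The scalars in \eqref{rel1} are $\ell$-th roots of unity. In \eqref{rel2} put $a=x_{ik}$, $d=x_{jl}$ and $z=[d,a]$. Then $za=qaz$ and $dz=qzd$, so $[d,a^\ell]$ and $[d^\ell,a]$ are multiples of $(\ell)_q=0$. Thus every $x_{ij}^\ell$ is central. The elements $z_s=x_{is}\ot x_{sj}$ satisfy $z_tz_s=qz_sz_t$ for $s<t$, so the $q$-binomial formula gives $\Delta(x_{ij}^\ell)=\sum_sx_{is}^\ell\ot x_{sj}^\ell$. Hence $\det(x_{ij}^\ell)$ is group-like, therefore invertible, and $\iota$ exists.

The kernel of the induced map $\Oc(L)\to\Oc_I$ defines a closed subgroup $L'$ of $L$. If $|I|\le1$, the bases above show that $L'=L$. So in general $L'$ contains $\T$ and the root subgroups indexed by $I$. These generate $L$, since $L$ is connected (it is open in a vector space) and their Lie algebras generate that of $L$.
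\end{proof}

For a quotient $A$ of $\Oc$, let $K_A$ be the image of $\Oc(GL_n)$ in $A$, and put
\[
\Ab=A/AK_A^+=A/(x_{ij}^\ell-\delta_{ij}).
\]

\subsection{Subgroups of the Frobenius kernel}\label{subsec:kernel}
Fix a total order on the letters $x_{ij}$, with the diagonal ones first. The \emph{height} of a word is the sum of $|i-j|$ over its letters $x_{ij}$. We need the usual straightening of words, with control of the height.

\begin{lema}\label{lem:straight}
A word of height $h$ is a linear combination of ordered words of height at least $h$. The algebra $\Ob$ is finite-dimensional and spanned by words.
\end{lema}

\begin{proof}
Exchanging two adjacent letters multiplies a word by a nonzero scalar, except that \eqref{rel2} adds a word in which $x_{ik},x_{jl}$ are replaced by $x_{il},x_{jk}$. By convexity, this replacement does not decrease $\sum|i-j|$, and it strictly increases $\sum(i-j)^2$. The latter sum is bounded on words of a given length, so descending induction on it proves the first claim. In $\Ob$ all exponents can be taken less than $\ell$. So the words span a finite-dimensional subalgebra, which contains $g$ and therefore $g^{-1}$.
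\end{proof}

The elements of $\Tt$ and all the $e_p$ belong to the Hopf algebra $\Ob{}^*$. Call $(\Sigma,I)$ a \emph{type} if $I$ is a set of steps and $\Sigma$ is a subgroup of $\Tt$ containing $w_p$ for all $p\in I$. Let $\uu(\Sigma,I)$ be the subalgebra of $\Ob{}^*$ generated by $\Sigma$ and the $e_p$, $p\in I$. It is a Hopf subalgebra by \eqref{eq:ep}, and it is contained in $\Oc_I^*$ because its generators are.

\begin{lema}\label{lem:lower}
For every type, $\dim\uu(\Sigma,I)\ge|\Sigma|\,\ell^{|\Phi_I|}$.
\end{lema}

\begin{proof}
We use induction on $|I|$, the case $I=\emptyset$ being clear. Let $k$ be the least element of $I_+\cup I_-$. After a transposition we may assume that $k\in I_+$. Put $I'=I\smallsetminus\{(k,k+1)\}$, $U=\uu(\Sigma,I)$ and $U'=\uu(\Sigma,I')$. Then $\Phi_I\smallsetminus\Phi_{I'}=\{(k,j):k<j\le r\}$ for some $r$, and it suffices to show that $\dim U/\dim U'\ge\ell^{r-k}$.

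Let $C\subseteq\Oc$ be the span of the words of length $n\ell$ in the letters $v_j=x_{kj}$ of the $k$-th row. Since $v_j=0$ in $\Oc_{I'}$ for $j\ne k$, we have
\[
(u'u)(c)=u'(v_k^{n\ell})\,u(c),\qquad u'\in U',\ u\in U,\ c\in C.
\]
By (F2), $U$ has a basis as a left $U'$-module, and by this formula the restrictions of its members to $C$ span $U|_C$. Hence $\dim U/\dim U'\ge\dim U|_C$.

Write $e_j=e_{(j,j+1)}$ and $v^a=v_k^{a_k}\cdots v_r^{a_r}$. We have $e_j\act v_s=\delta_{s,j+1}v_j$ and $v_{j+1}v_j=\alpha^{-1}v_jv_{j+1}$, so \eqref{eq:ep} gives, for $k\le j<r$,
\[
e_j\act v^a=\alpha^{a_j}(a_{j+1})_q\;v_k^{a_k}\cdots v_j^{a_j+1}v_{j+1}^{a_{j+1}-1}\cdots v_r^{a_r}.
\]
There are $\ell^{r-k}$ exponent vectors $a$ with sum $n\ell$ and with $a_j<\ell$ for all $j>k$. For each of them set
\[
E_a=(e_k\cdots e_{r-1})^{a_r}\cdots(e_ke_{k+1})^{a_{k+2}}\,e_k^{a_{k+1}}\in U.
\]
Acting on $v^a$, this element turns the letters into $v_k$ one at a time, and only factors $(b)_q$ with $0<b<\ell$ arise. So $E_a\act v^a$ is a nonzero multiple of $v_k^{n\ell}$. Since $E_a$ shifts exponents by a fixed vector, $E_a\act v^{a'}$ is a multiple of a different monomial when $a'\neq a$. Applying $\eps$, we see that $E_a(v^{a'})\ne0$ exactly when $a'=a$. Therefore $\dim U|_C\ge\ell^{r-k}$.
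\end{proof}

\begin{prop}\label{prop:kernel}
Let $A$ be a quotient of $\Oc$. Put $\Sigma=\Tt\cap A^*$ and $I=\{p:e_p\in A^*\}$. Then $(\Sigma,I)$ is a type, called the type of $A$, and $\Ab{}^*=\uu(\Sigma,I)$.
\end{prop}

\begin{proof}
Since $\Ab{}^*=A^*\cap\Ob{}^*$, we may assume that $A=\Ab$. Taking $z=x_p$ in \eqref{eq:ep} gives $w_p(y)=e_p(yx_p)$, so $w_p\in\Sigma$ for $p\in I$. Thus $(\Sigma,I)$ is a type and $\uu(\Sigma,I)\subseteq A^*$. By Lemma \ref{lem:lower}, it remains to prove that $\dim A\le|\Sigma|\,\ell^{|\Phi_I|}$.

Let $\mg$ be the ideal of $A$ generated by the off-diagonal letters, so that $A/\mg=\Oc(\Sigma)$. Suppose that $s$ lies strictly between $i$ and $j$. By \eqref{rel2} and $x_{ss}^\ell=1$,
\begin{equation}\label{eq:comm}
x_{ij}\text{ equals }[x_{is},x_{sj}]\text{ up to an invertible factor.}
\end{equation}
By induction, $x_{ij}\in\mg^{|i-j|}$.

We claim that $x_p\in\mg^2$ for every step $p\notin I$. In $A/\mg^2$ the $x_{ii}$ generate a commutative subalgebra $R$, and \eqref{eq:skew} holds for all steps. Hence
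\[
A/\mg^2=R+\textstyle\sum_p x_pR .
\]
The sum is direct, because $\Sc^2$ and the conjugations by the $x_{ii}$ act on the summands by different systems of scalars. Indeed, $\Sc^2$ acts on $R$, $x_{k,k+1}R$ and $x_{k+1,k}R$ by the distinct scalars $1$, $q$ and $q^{-1}$; and distinct steps of the same kind have distinct $w_p$, since $(\alpha,\beta)\ne(1,1)$. Now suppose that $x_p\notin\mg^2$. The nonzero cyclic right $A/\mg$-module $x_pR$ has a one-dimensional quotient, given by some $t\in\Sigma$. So there is $f\in A^*$ with $f(x_px^m)=t^m$ that vanishes on $\mg^2$ and on the other summands. Since $t\act x_{ij}=t_jx_{ij}$, this describes a nonzero multiple of the product $e_pt\in\Ob{}^*$. Hence $e_p\in A^*$, which proves the claim.

By the claim and \eqref{eq:comm}, $x_{ij}\in\mg^{|i-j|+1}$ whenever $i\ne j$ and $(i,j)\notin\Phi_I$. By Lemma \ref{lem:straight}, $\mg^h$ is spanned by the ordered words of height at least $h$ with exponents less than $\ell$. So $\mg$ is nilpotent, and $\mg^h/\mg^{h+1}$ is generated as a left $A/\mg$-module by those of these words that have height $h$ and involve only letters indexed by $\Phi_I$. Summing over $h$ gives $\dim A\le|\Sigma|\,\ell^{|\Phi_I|}$.
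\end{proof}

\subsection{Construction of the quotients}
Fix $I$ and $N$ satisfying (A1), and put $\Sigma=N^\perp$. If $i,j$ lie in a block $B$ and $s\notin B$, then $x_{is}=0$ or $x_{sj}=0$ in $\Oc_I$. So the quantum determinant $d_B$ of the matrix $(x_{ij})_{i,j\in B}$ is group-like in $\Oc_I$. Entries of different diagonal blocks commute, since for them the right side of \eqref{rel2} vanishes. Thus $m\mapsto d^m=\prod_Bd_B^{m_B}$ is a homomorphism from $\Lambda$ to the group-like elements of $\Oc_I$. In $\Oc_\emptyset$, and in $\Oc_{\{p\}}$ for $p\in I$, we have $d^m=x^m$. Hence
\begin{equation}\label{eq:dm}
t(d^m)=t^m,\qquad e_p(d^m)=0,\qquad t\in\Tt,\ p\in I.
\end{equation}

\begin{lema}\label{lem:grouplike}
Let $A$ be a quotient of $\Oc_I$ with $\Ab{}^*=\uu(\Sigma,I)$.
\begin{enumerate}
\item[$(a)$] For $m\in\Lambda_N$, the image of $d^m$ in $A$ lies in $K_A$.
\item[$(b)$] For $m\in\Lambda$, we have $d^{\ell m}=\det^m$ in $\Oc_I$.
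\item[$(c)$] For $m\in\Lambda_N$, the element $d^m$ is central in $\Oc_I$.
\end{enumerate}
\end{lema}

\begin{proof}
$(a)$ Evaluation at $d^m$ is a character of $\uu(\Sigma,I)$, and by \eqref{eq:dm} it agrees with the counit on the generators. So $d^m=1$ in $\Ab$, and Lemma \ref{lem:central} $(b)$ applies.

$(b)$ The type of $\Oc_I$ is $(\Tt,I)$. By Proposition \ref{prop:kernel} and part $(a)$ for this type, $d^{\ell m}$ is a group-like element of $\Oc(L)$, that is, a character of $L$. Passing to $\Oc_\emptyset$ shows that it agrees with $\det^m$ on $\T$. This suffices, as $L$ is generated by $\T$ and unipotent subgroups.

$(c)$ Write $d=d^m$, and let $\chi$ be the character of $\uu(\Tt,I)=\overline{\Oc_I}{}^*$ given by evaluation at $d$. By (A1), $\chi(w_p)=1$ for $p\in I$. So the algebra maps $u\mapsto\chi(u_{(1)})u_{(2)}$ and $u\mapsto u_{(1)}\chi(u_{(2)})$ agree on the generators. This means that $d$ is central in $\overline{\Oc_I}$. For $a\in\Oc_I$, the element
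\[
\psi(a)=a_{(1)}\,d\,\Sc(a_{(2)})\,d^{-1}
\]
is therefore $\overline{\Oc_I}$-coinvariant, and it lies in $\Oc(L)$ by Lemma \ref{lem:central} $(b)$. Since its values are central, $\psi$ is an algebra map. It kills $\Oc(L)^+$, so its image is a finite-dimensional subalgebra of the domain $\Oc(L)$, and hence is $\Bbbk$. Thus $\psi=\eps\psi=\eps$, and $ad=\psi(a_{(1)})\,d\,a_{(2)}=da$.
\end{proof}

We now identify $\Ga$ with the closed subgroup $\sigma(\Ga)$ of $L$.

\begin{theorem}\label{thm:constr}
Let $\Ga\subseteq L$ be a closed subgroup and let $\lambda:\Lambda_N\to\widehat\Ga$ be as in \textup{(A2)}. There is a unique quotient $A=A(I,N,\Ga,\lambda)$ of $\Oc_I$ such that
\[
K_A=\Oc(\Ga),\qquad \Ab{}^*=\uu(\Sigma,I),\qquad d^m=\lambda(m)\ \text{ in } A \text{ for all } m\in\Lambda_N.
\]
Its type is $(\Sigma,I)$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:grouplike}, $Z=\sum_{m\in\Lambda_N}\Oc(L)d^m$ is a central Hopf subalgebra of $\Oc_I$, and the summand $\Oc(L)d^m$ depends only on $\bar m$. The group $\Tt$ acts on this summand, through $\act$, by the character $\bar m$, so the summands for distinct $\bar m$ are independent. By (A2) and Lemma \ref{lem:grouplike} $(b)$, we get a well-defined surjective Hopf algebra map
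\[
\varphi:Z\to\Oc(\Ga),\qquad \varphi(fd^m)=f|_\Ga\,\lambda(m).
\]
Put $A=\Oc_I/\Oc_I\Ker\varphi$. By Lemma \ref{lem:central} $(a)$, the image of $Z$ in $A$ is $\Oc(\Ga)$. So $K_A=\Oc(\Ga)$ and $d^m=\lambda(m)$ in $A$.

We compute the type of $A$. By \eqref{eq:dm} and \eqref{eq:ep}, every $t\in\Sigma$ agrees with $\eps$ on $Z$, and every $e_p$ with $p\in I$ vanishes on $Z$. By \eqref{eq:ep} again, these functionals kill the ideal $\Oc_IZ^+$, which contains $\Ker\varphi$. So they belong to $A^*$. Conversely, any $t\in\Tt\cap A^*$ agrees with $\eps$ on $K_A$, so $t^m=1$ for all $m\in\Lambda_N$. This gives $t\in\Sigma$, because
\begin{equation}\label{eq:lattice}
m\mapsto\bar m\ \text{ induces an isomorphism }\ \Lambda_N/\ell\Lambda\simeq N.
\end{equation}
Only the surjectivity in \eqref{eq:lattice} needs proof. If $\bar m\in N$ and $k\in I_+\cap I_-$, then $1=(w_{(k,k+1)}w_{(k+1,k)})^m=q^{m_{k+1}-m_k}$, so $m$ is congruent modulo $\ell$ to an element of $\Lambda$. Finally, if $p\notin I$, then $e_p\notin A^*$, since $x_p=0$ in $A$. So $A$ has type $(\Sigma,I)$, and $\Ab{}^*=\uu(\Sigma,I)$ by Proposition \ref{prop:kernel}.

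Let $A'$ be another quotient with the three properties. Then $\Ker\varphi$ vanishes in $A'$, so $A'$ is a quotient of $A$. Since $K_{A'}=K_A$ and $\overline{A'}=\Ab$, Lemma \ref{lem:central} $(c)$ gives $A'=A$.
\end{proof}

\subsection{Characterization of the quotients}
It remains to see that a quotient of type $(\Sigma,I)$ factors through $\Oc_I$.

\begin{lema}\label{lem:lift}
Let $A$ be a quotient of $\Oc$ and $p$ a step. If $\ag_p$ vanishes in $\Ab$, then it vanishes in $A$.
\end{lema}

\begin{proof}
After a transposition we may assume that $p=(k,k+1)$. Let $\ag$ be the image of $\ag_p$ in $A$. Let $\xx_i\in A^n$ be the $i$-th row of $X$, and let $\vv_1,\dots,\vv_n$ be the standard basis of $A^n$. Since $K_A$ is central, the adjoint action $\ad(z)(y)=z_{(1)}y\Sc(z_{(2)})$ of $A$ on itself factors through $\Ab$. So $\ad(x_{ij})=0$ for $i\le k<j$. As $\xx_iy=\sum_j\ad(x_{ij})(y)\,\xx_j$ for all $y\in A$, it follows that
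\[
P=A\xx_1+\dots+A\xx_k
\]
is a sub-\emph{bimodule} of $A^n$.

We write \eqref{rel1} and \eqref{rel2} in the $R$-matrix form of \cite{FRT}. Let $c_{ab}$ be $\alpha\beta$, $\alpha$ or $1$ according as $a<b$, $a=b$ or $a>b$. Let $\kappa_{ab}$ be $\alpha-\beta$ if $a<b$, and $0$ otherwise. Then for all $i,j,a,b$,
\[
c_{ij}\,x_{ia}x_{jb}+\kappa_{ji}\,x_{ja}x_{ib}=c_{ab}\,x_{jb}x_{ia}+\kappa_{ab}\,x_{ja}x_{ib}.
\]
With $C_b=\diag(c_{1b},\dots,c_{nb})$, this is the $a$-th coordinate of the identity
\[
c_{ij}\,\xx_ix_{jb}+\kappa_{ji}\,\xx_jx_{ib}=x_{jb}\,(\xx_iC_b)+(\alpha-\beta)\sum_{a<b}x_{ja}\,(x_{ib}\vv_a).
\]
Fix $i\le k$ and $b$. The left side lies in $P$ for every $j$. Multiplying on the left by $\Sc(x_{sj})$ and summing over $j$, for each $s\le b$, we obtain
\[
\xx_iC_b\in P\qquad\text{and}\qquad x_{ib}\vv_a\in P\quad(a<b).
\]
The matrices $C_b$ generate the algebra of diagonal matrices: for $a<b$, the entries in positions $a,b$ are $(\alpha,1)$ in $C_a$ and $(\alpha\beta,\alpha)$ in $C_b$, and $(\alpha,\beta)\ne(1,1)$. So $P$ is stable under diagonal matrices, and $x_{ib}\vv_b\in P$ as well. Letting $i\le k<b$ vary, and using that $P$ is a bimodule, we get $\ag\vv_a\subseteq P$ for all $a\le k+1$.

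The last $n-k$ coordinates of any element of $PX^{-1}$ are zero. Hence
\[
\ag\,\Sc(x_{ab})=0\qquad\text{whenever }a\le k+1\le b.
\]
By the pigeonhole principle, every term of $g$ has a factor $x_{ab}$ with $a\le k+1\le b$. Since $\ag$ is an ideal, $\ag\,\Sc(g)=0$. But $\Sc(g)=g^{-1}$, so $\ag=0$.
\end{proof}

\begin{theorem}\label{thm:char}
Let $A$ be a quotient of $\Oc$. Let $\Ga\subseteq GL_n$ be the closed subgroup with $K_A=\Oc(\Ga)$, and let $(N^\perp,I)$ be a type with $\Ab{}^*=\uu(N^\perp,I)$. Then $\Ga\subseteq L$ and $A=A(I,N,\Ga,\lambda)$ for some $\lambda$ as in \textup{(A2)}.
\end{theorem}

\begin{proof}
Since $\uu(N^\perp,I)\subseteq\Oc_I^*$, the ideals $\ag_p$ with $p\notin I$ vanish in $\Ab$. By Lemma \ref{lem:lift}, $A$ is a quotient of $\Oc_I$, and so $\Ga\subseteq L$. For $m\in\Lambda_N$, let $\lambda(m)$ be the image of $d^m$ in $A$. By Lemma \ref{lem:grouplike} $(a)$ and $(b)$, $\lambda$ is a homomorphism $\Lambda_N\to\widehat\Ga$ as in (A2). Now apply the uniqueness in Theorem \ref{thm:constr}.
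\end{proof}

In particular, a datum that satisfies (A1) and occurs in a diagram \eqref{diag} also satisfies (A2), as announced in Remark \ref{rmk:admissible}.

\subsection{Quotients and subgroup data}
We can now assemble the bijections.

\begin{proof}[Proof of Theorem \ref{thm:main} $(b)$]
By Proposition \ref{prop:kernel} and Theorem \ref{thm:char}, every quotient has the form $A=A(I,N,\Ga,\lambda)$. The quadruple is determined by $A$: the type gives $I$ and $N$, the algebra $K_A$ gives $\Ga$, and the images of the $d^m$ give $\lambda$. So the quotients are in bijection with the quadruples allowed in Theorem \ref{thm:constr}.

For each $(I,N,\Ga)$ satisfying (A1) and (A2), fix one homomorphism $\lambda_0$ as in (A2). By \eqref{eq:lattice}, such homomorphisms correspond bijectively to the homomorphisms $\delta:N\to\widehat\Ga$, through
\[
\lambda(m)=\lambda_0(m)\,\delta(\bar m).
\]
Each equivalence class of data has exactly one member $\D$ for which $\sigma$ is the inclusion of a closed subgroup of $L$. Setting $A_\D=A(I,N,\Ga,\lambda)$ therefore gives a bijection from $(ii)$ to $(i)$. Diagram \eqref{diag} follows from Theorem \ref{thm:constr} and Lemma \ref{lem:central} $(b)$.

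Finally, $\D\mapsto\sigma(\Ga)$ maps $(iii)$ to the infinite set of closed subgroups of $GL_n$. Its fibres are finite, because $\widehat\Ga$ is finitely generated. Each fibre contains an admissible class, with $I_\pm=\{1,\dots,n-1\}$ and $N$ trivial. Hence $(ii)$ and $(iii)$ have the same cardinality.
\end{proof}

\end{document}
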